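\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\scrG}{\mathscr G}
\newcommand{\scrV}{\mathscr V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\hZ}{\widehat Z}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\title[Sharp large deviations for complete-graph percolation]{Percolation on the complete graph:\\ sharp large deviations for every cutoff}
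\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a factor $1+o(1)$, the probability that exactly $\lfloor\varrho n\rfloor$ vertices of the random graph $\scrG(n,\alpha/n)$ lie in components of size larger than $r$. The result holds for every $\alpha>0$, every $\varrho\in[0,1]$ and every sequence of cutoffs $r=r_n$. Biskup, Chayes and Smith found the exponential rate for $r=\epsilon n$ with $\epsilon\downarrow0$. When the remaining vertices form a supercritical graph, the answer depends strongly on the cutoff. The leading correction to the exponential rate changes sign at $r\sim2(n/\alpha)^{2/3}(\log n)^{1/3}$, and the saddle-point formula acquires a theta-function factor at $r\asymp n^{5/7}$. Along the way we obtain the asymptotics of the whole lower tail of the largest component, uniformly through the critical point.
\end{abstract}

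\maketitle

\section{Introduction}

A mean-field model is usually solved by minimizing a free energy. The free energy gives the exponential order of a probability. When many states share the same free energy, the terms of lower order decide which of them is seen.

Percolation on the complete graph provides an example. Let $\scrV_r$ be the set of vertices of $\scrG(n,\alpha/n)$ whose component has more than $r$ vertices. Biskup, Chayes and Smith \cite{BCS} proved that
\begin{equation}\label{BCS}
\lim_{\epsilon\downarrow0}\lim_{n\to\infty}P\bigl(|\scrV_{\epsilon n}|=\lfloor\varrho n\rfloor\bigr)^{1/n}=e^{-\Phi(\varrho,\alpha)}.
\end{equation}
In terms of the functions
\[
g(a)=\frac{a^2}2-a\log a,\qquad h(x)=\log\frac{\sinh(x/2)}{x/2},\qquad f(x)=xh(x),
\]
their free energy can be written as
\begin{equation}\label{Phi}
\alpha\Phi(\varrho,\alpha)=g(\alpha)-f(\alpha\varrho)-g\bigl(\min\{\alpha(1-\varrho),1\}\bigr).
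\end{equation}
The delicate case is $\alpha(1-\varrho)>1$. The complement of $\scrV_r$ is then supercritical but may not form a giant component. Its excess mass goes into components of intermediate size, and $\Phi$ does not distinguish between the possible sizes.

At the exponential order the problem is well understood. O'Connell \cite{OC} found the rate function of the largest component, and Puhalskii \cite{Pu} that of all macroscopic components. Andreis, K\"onig and Patterson \cite{AKP} proved a joint large-deviation principle for microscopic and macroscopic components, which also accounts for the total mass in between. Logarithmic asymptotics near the critical point and for moderate deviations are given in \cite{Pu,ABP,Sun}.

Sharper results are known in particular regions. Stepanov's formula \cite{St} for the probability of connectedness settles the case $\alpha(1-\varrho)<1$, $r\gg\log n$. In the critical window, Pittel \cite{Pi} found the limit law of the largest component and the asymptotics of its lower tail. De Ambroggio \cite{DA} bounded that tail for finite~$n$.

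The purpose of this paper is to replace \eqref{BCS} by an asymptotic formula for the probability itself, with no restriction on $\alpha$, $\varrho$ or the cutoff. Most of the work concerns $\alpha(1-\varrho)>1$ and $r=o(n)$. There the excess mass is shared by a diverging number of components, and the corrections to $e^{-n\Phi}$ are in general far from polynomial.

\section{Main results}

Let $P_N$ be the law of $\scrG(N,p)$ and put $\beta=-\log(1-p)$. We keep the same $p$ when the number of vertices changes. All limits are taken along sequences with $\beta\to0$. The symbols $O,\lesssim,\asymp$ and the constants $c,C>0$ may depend on a fixed number $A$ that bounds the mean degrees. The distance from $u$ to $\Z$ is $\|u\|$. Let $B_r$ be the event that no component has more than $r$ vertices. Define
\[
Z(N)=\frac{e^{\beta N^2/2}}{(e\beta)^NN!},\qquad w_k=Z(k)P_k(\text{connected}),\qquad
a_-(x)=\frac x{e^x-1},\qquad a_+(x)=\frac x{1-e^{-x}}.
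\]

The answer has one factor for the large components and one for the small ones. For the first, let
\[
t_k=\frac{k^{k-2}e^{-k}}{k!},\quad u_k=\frac{e^{-k}}{2k}\sum_{i=0}^{k-1}\frac{k^i}{i!},\quad
T_r(s)=\sum_{k\le r}t_ke^{-sk},\quad U_r(s)=\sum_{k\le r}u_ke^{-sk}.
\]
For $m>0$ the equation $a+T_r'(g'(a))=\beta m$ has a unique solution $a>0$; see Section~\ref{s:large}. With $s=g'(a)$, set
\begin{equation}\label{L}
\cL_r(m)=\sqrt{\frac{\beta}{2\pi[a+(a-1)T_r''(s)]}}\;
\exp\Bigl\{\frac{a-a^2/2-T_r(s)}\beta+sm-U_r(s)\Bigr\},
\end{equation}
and let $\cL_r(0)=1$.

The second factor is governed by the parameters
\[
y=\beta r,\qquad K=\beta^2r^3,\qquad \sigma=\frac r{\sqrt K},\qquad M_\pm=\frac{a_\pm(y)}\beta,\qquad \vartheta=\frac{N-M_-}r .
\]
Here $K$ measures the cutoff on the critical scale, and $\vartheta$ is roughly the number of components of size $r$ needed to hold the excess mass. Note that $M_+-M_-=r$. Put $W(z)=\sum_{k\le r}w_ke^{zk}$, let $\mu$ be the real solution of $W'(\mu)=N$, and let
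\[
\bar w=\frac{1-a_-(y)}{\sqrt{2\pi r}}\,e^{f(y)/\beta-4/K},\qquad \lambda=f'(y)+\frac1{2r},\qquad \gamma=\beta f''(y).
\]

\begin{definition}\label{def}
For $N<r$ let $\cS_r(N)=Z(N)$. For $N\ge r$ we distinguish six regimes.

(a) If $K\to0$, then
\[
\cS_r(N)=\frac{e^{W(\mu)-\mu N}}{\sqrt{2\pi W''(\mu)}}.
\]

(b) If $K\gtrsim1$, $\vartheta\to\infty$ and $\vartheta\gtrsim K^2$, then $\cS_r(N)$ is the expression in (a) multiplied by
\[
\Theta=\sum_{J\in\Z}\frac{e^{-(J-L)^2/2v}}{\sqrt{2\pi v}},\qquad\text{where}\quad L=\sum_{r/2<k\le r}w_ke^{\mu k},\quad v=\frac{144L}{K^2}.
\]

(c) If $K\to\infty$, $1<\vartheta=o(K^2)$ and $\vartheta+K\|\vartheta\|^2\to\infty$, put $J_D=\lceil\vartheta+D/r\rceil-1$. Then $\cS_r(N)=\sum_{0\le D\le J_0\sigma}F(J_D,D)$, where
\[
F(J,D)=\frac{\bar w^J}{J!}\binom{D+J-1}De^{-\lambda D+\gamma D^2/J}\,Z(N+D-Jr).
\]

(d) If $K\to\infty$ and $\vartheta=j+O(K^{-1/2})$ for a fixed integer $j\ge1$, put $\xi=\sqrt\gamma\,r(\vartheta-j)$ and $\kappa=1/|a_-'(y)|$. Then
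\[
\cS_r(N)=\frac{\bar w^jZ(N-jr)}{j!\,\gamma^{j/2}}\int_{[0,\infty)^j}\exp\Bigl\{\frac12\sum z_i^2-\kappa\xi\sum z_i-\frac\kappa2\Bigl(\sum z_i\Bigr)^2\Bigr\}\,dz.
\]

(e) If $K$ converges in $(0,\infty)$ and $\vartheta$ converges in $\R$, consider a standard Brownian motion with drift $K^{1/3}(\vartheta-\frac12)-u$ at time $u$. Then $\cS_r(N)/Z(N)$ is the probability that none of its excursions above the running minimum is longer than $K^{1/3}$.

(f) If $K\gtrsim1$ and $\sqrt K(1-\vartheta)\to\infty$, then $\cS_r(N)=Z(N)$.
\end{definition}

The list is exhaustive, in the sense that every sequence with $N\ge r$ has a subsequence in one of the regimes. Indeed, if $K$ has a finite positive limit, we get (b), (e) or (f) according to the limit of $\vartheta$. If $K\to\infty$ and no subsequence is in (b), (c) or (f), then $\vartheta$ is bounded and within $O(K^{-1/2})$ of a positive integer. Statements involving $\cS_r(N)$ are understood along any subsequence to which one case of the definition applies.

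\begin{theorem}\label{t:main}
Fix $\alpha>0$ and $\varrho\in[0,1]$, and let $p=\alpha/n$ and $m=\lfloor\varrho n\rfloor$. Let $r=r_n$ be any sequence of positive integers, with $r<m$ if $\varrho>0$. Then
\[
P_n\bigl(|\scrV_r|=m\bigr)=(1+o(1))\,\frac{\cL_r(m)\,\cS_r(n-m)}{Z(n)}.
\]
\end{theorem}

For $r\ge m>0$ the event is empty, so no cutoff is left out. In the case of a supercritical background, the theorem gives the first correction to the free energy.

\begin{corollary}\label{c:second}
Suppose that $\alpha(1-\varrho)>1$, $r\to\infty$ and $r=o(n)$. Then
\[
\log P_n\bigl(|\scrV_r|=\lfloor\varrho n\rfloor\bigr)=-n\Phi(\varrho,\alpha)+\Bigl(1-\varrho-\frac1\alpha\Bigr)\Bigl(\frac{\alpha^2r^2}{24n}-\frac{n\log r}{2r}\Bigr)+o\Bigl(\frac{r^2}n+\frac{n\log r}r\Bigr).
\]
The correction changes sign at $r\sim2(n/\alpha)^{2/3}(\log n)^{1/3}$.
\end{corollary}

\begin{remarks}
(1) In the setting of the corollary, $\vartheta\asymp L\asymp n/r$ in regimes (a) and (b), so $v\asymp n^5/r^7$. The plain saddle-point formula therefore holds for all $r\ll n^{5/7}$. For $r\asymp n^{5/7}$ it is multiplied by a non-constant periodic function of $L$. For $n^{5/7}\ll r\ll n$ the sum in (c) applies, and its terms are elementary.

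(2) Formula (a) has an analogue for permutations without long cycles \cite{MP,BSZ}. The compound Poisson representation behind it is classical, and Sun \cite{Sun} used it for moderate deviations of $\scrG(n,p)$. Regimes (e) and (f) follow from known limit theorems and are included to complete the list.

(3) In (a) and (b) the saddle point is defined by the exact weights $w_k$. Since the number of components diverges, one cannot in general replace them by asymptotic equivalents. We do not treat $0<m=o(n)$, which does not arise in \eqref{BCS}.
\end{remarks}

The proof has three ingredients, which we state separately. The first is a second-order form of Stepanov's formula. Write $K_k=\beta^2k^3$.

\begin{theorem}\label{t:conn}
Uniformly in $k$ with $x=\beta k\le A$ and $K_k\ge1$,
\[
P_k(\text{\rm connected})=\bigl(1-a_-(x)\bigr)(1-e^{-x})^k\Bigl(1-\frac4{K_k}+O\Bigl(\frac1{K_k^2}+\frac x{K_k}\Bigr)\Bigr).
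\]
\end{theorem}

The leading term goes back to \cite{St}; see also \cite{CS}. The coefficient $-4$ agrees with the tail expansion of the Brownian excursion area in \cite{JL}. We need this precision because in (c) the formula is raised to a power that may be almost $K^2$.

The second ingredient is the distribution function of the largest component.

\begin{theorem}\label{t:small}
Let $A^{-1}\le\beta N\le A$ and $1\le r\le N$. Then $Z(N)P_N(B_r)\sim\cS_r(N)$.

Moreover, in regime {\rm(b)} with $v=O(1)$, the conditional law given $B_r$ of the number of components larger than $r/2$ is within $o(1)$, in total variation, of the law on $\Z$ with weights proportional to $e^{-(J-L)^2/2v}$.
\end{theorem}

The third is the corresponding statement for the smallest component.

\begin{theorem}\label{t:large}
Let $A^{-1}\le\beta m\le A$ and $1\le r<m$. Then $Z(m)P_m(|\scrV_r|=m)\sim\cL_r(m)$.
\end{theorem}

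The droplet picture of \cite{BCS} helps to read these formulas. The background is a supersaturated vapour that may only condense into droplets of size at most $r$. Each droplet costs about $\frac12\log r$ and gains about $K/24$ from its cycles. These are the two terms in Corollary~\ref{c:second}. For large $K$ a droplet falls short of size $r$ by about $12r/K$, so the total deficit has variance $vr^2$. Once $v$ is of order one, the deficits can no longer hide the fact that the number of droplets is an integer. In (c), $J$ is that number and $D$ is the total deficit.

\section{All in one piece}

Here we prove Theorem~\ref{t:conn}. We first record some elementary facts. Writing $a_\pm=a_\pm(x)$, we have
\begin{equation}\label{elem}
\begin{gathered}
a_+-a_-=\log(a_+/a_-)=x,\qquad g(a_+)-g(a_-)=f(x),\qquad g'(a_\pm)=f'(x),\\
xf''(x)=(a_+-1)(1-a_-),\qquad -\tfrac12\le a_-'<0,\qquad g'''(a)=a^{-2}.
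\end{gathered}
\end{equation}
Also $f(x)=x^3/24+O(x^5)$. For bounded $x>0$ we have $h\asymp f'\asymp x^2$ and $h'\asymp f''\asymp|a_\pm-1|\asymp x$. Stirling's formula and a direct computation give
\begin{equation}\label{stir}
Z(M)=\frac{1+O(1/M)}{\sqrt{2\pi M}}\,e^{g(\beta M)/\beta},\qquad \log\frac{Z(M)}{Z(M-1)}=g'(\beta M)-\frac\beta2.
\end{equation}
For $0<a\le1$ and $s=g'(a)$, the classical identities for the tree function read
\begin{equation}\label{tree}
T_\infty(s)=a-\frac{a^2}2,\quad T'_\infty(s)=-a,\quad T''_\infty(s)=\frac a{1-a},\quad U_\infty(s)=-\frac12\log(1-a).
\end{equation}

The \emph{weight} of a class of graphs on $M$ vertices, invariant under relabelling, is $Z(M)$ times its probability. We have
\[
\binom{M+M'}M(1-p)^{MM'}=\frac{Z(M)Z(M')}{Z(M+M')}.
\]
So the product of two weights is the total weight of the graphs on $M+M'$ vertices, each counted once for every splitting into two mutually disconnected parts from the given classes. Let $Z_r(M)$ be the weight of $B_r$ and $Z_{>r}(M)$ that of $\{|\scrV_r|=M\}$. As formal power series,
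\begin{equation}\label{exp}
\sum_MZ_r(M)z^M=\exp\sum_{k\le r}w_kz^k,\qquad \sum_MZ_{>r}(M)z^M=\exp\sum_{k>r}w_kz^k.
\end{equation}
In particular, for $r\le\infty$ and with $Z_\infty=Z$,
\begin{equation}\label{rec}
MZ_r(M)=\sum_{k\le\min(r,M)}kw_kZ_r(M-k).
\end{equation}

\begin{lemma}\label{l:smallk}
We have $w_k\ge t_k/\beta$ for all $k$. If $K_k$ is bounded, then $w_k=\beta^{-1}t_k(1+O(\sqrt{K_k}))$. For fixed $k$ we have $w_k=t_k/\beta+u_k+O(\beta)$.
\end{lemma}

\begin{proof}
Let $C_{k,\ell}$ count the connected graphs with $k$ vertices and $k-1+\ell$ edges. Then
\[
w_k=\frac{e^{\beta k/2}}{(e\beta)^kk!}\sum_{\ell\ge0}C_{k,\ell}\,(e^\beta-1)^{k-1+\ell}.
\]
The first two claims follow from $C_{k,0}=k^{k-2}$, from $\beta k\le\sqrt{K_k}$, and from Bollob\'as's bound $C_{k,\ell}\le k^{k-2}(Ck^3/\ell)^{\ell/2}$ for $\ell\ge1$ \cite[Chapter~5]{Bo}.

For fixed $k$, the term of order one is $(k-\frac12)t_k+e^{-k}C_{k,1}/k!$. Multiply by $e^{-sk}$ and sum over $k$. In the notation of \eqref{tree}, the first part gives $a/2+a^2/4$. The second gives the generating function of connected unicyclic graphs, $-\frac12\log(1-a)-a/2-a^2/4$. The total is $U_\infty(s)$.
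\end{proof}

For large $K_k$ we use the fact that connected graphs are counted by the cumulants of a lognormal variable; see \cite{MR}, and \cite{FSS} for a related integral representation. Let $X=e^{\sqrt\beta\,\mathcal G}/(e\beta)$ with $\mathcal G$ standard normal. Thorin's theorem \cite{Th} says that $X$ is a generalized gamma convolution. That is, there is a positive measure $\mathfrak m$ on $(0,\infty)$ such that
\begin{equation}\label{thorin}
\E e^{zX}=\exp\Bigl\{-\int\log(1-z/u)\,\mathfrak m(du)\Bigr\},\qquad z\le0.
\end{equation}
Put $V(s)=\mathfrak m((0,e^{-s}))$ and
\[
I(s)=\int_{\R+i\pi}e^{\varphi(\zeta)/\beta}\,d\zeta,\qquad \varphi(\zeta)=e^\zeta-\tfrac12(\zeta+1+s)^2.
\]
The second part of the next lemma is the usual inversion formula for $\mathfrak m$; cf.\ \cite{Bon}.

\begin{lemma}\label{l:rep}
For all $k\ge1$ we have $w_k=\int_\R e^{ks}V(s)\,ds$. For almost every real $s$ we have $\pi V(s)\equiv\arg I(s)$ modulo $2\pi$.
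\end{lemma}

\begin{proof}
Since $\E X^M=M!Z(M)$, the $k$-th cumulant of $X$ is $k!w_k$ by \eqref{exp}. Differentiating the logarithm of \eqref{thorin} and letting $z\uparrow0$ gives $kw_k=\int u^{-k}\mathfrak m(du)$. Fubini's theorem yields the first claim.

For $z=e^{-s}$ with $\IM s=-\pi$, a change of variables shows that $\E e^{zX}=I(s)/\sqrt{2\pi\beta}$. The function $I$ is entire, so $I(s)/\sqrt{2\pi\beta}$ equals the right side of \eqref{thorin} for $-2\pi<\IM s<0$. As $\IM s\uparrow0$, the imaginary part of $-\log(1-e^{-s}/u)$ tends to $\pi$ for $u<e^{-s}$ and to $0$ for $u>e^{-s}$. Dominated convergence gives the second claim.
\end{proof}

\begin{lemma}\label{l:V}
Let $x$ be bounded and let $\Lambda=x^3/\beta$ exceed a large constant $\Lambda_0$. For almost every such $x$,
\[
V(f'(x))=\frac1{2\pi}\sqrt{\frac{1-a_-(x)}{a_+(x)-1}}\;e^{[f(x)-xf'(x)]/\beta}\Bigl(1-\frac{10}{3\Lambda}+O\Bigl(\frac1{\Lambda^2}+\frac x\Lambda\Bigr)\Bigr).
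\]
\end{lemma}

\begin{proof}
For $s=f'(x)$ the real critical points of $\varphi$ are $\zeta_\pm=\log a_\pm$. They satisfy $\zeta_+-\zeta_-=x$ and $\varphi(\zeta_-)-\varphi(\zeta_+)=xf'(x)-f(x)\asymp x^3$. Moreover
\[
\frac{\varphi(\zeta_\pm+xz)-\varphi(\zeta_\pm)}\beta=\Lambda\psi_\pm(z),\qquad \psi_\pm(z)=\frac{a_\pm(e^{xz}-1-xz)-x^2z^2/2}{x^3}.
\]
The functions $\psi_\pm$ are analytic in $(x,z)$ and equal $\pm z^2/4+z^3/6$ at $x=0$.

Deform the contour so that it follows the real axis up to $\zeta_+$, then the ray of direction $e^{i\pi/3}$ up to height $\pi$, and then the line $\R+i\pi$. Let $I_-$ be the integral over the real piece and $I_+$ the rest.

The ratio $\psi_-(z)/z^2$ is increasing on $\R$ and $\psi_-(1)\le-c$. Hence $\psi_-(z)\le-cz^2$ for $z\le1$, and Laplace's method applies uniformly in $x$. Its first correction is a smooth function of $x$, which we evaluate at $x=0$. This gives
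\[
I_-=e^{\varphi(\zeta_-)/\beta}\sqrt{\frac{2\pi\beta}{1-a_-}}\Bigl(1+\frac5{3\Lambda}+O\Bigl(\frac1{\Lambda^2}+\frac x\Lambda\Bigr)\Bigr).
\]

On the ray, write $\zeta-\zeta_+=z=\rho e^{i\pi/3}$ with $\rho\le2\pi/\sqrt3<4$. Then
\[
\RE\Bigl(e^z-1-z-\frac{z^2}2\Bigr)=-\frac12\int_0^\rho(\rho-u)^2e^{u/2}\cos\frac{\sqrt3u}2\,du\le0,
\]
because $(\rho-u)^2e^{u/2}$ decreases and the primitive of the cosine is non-negative. So $\RE\varphi(\zeta)-\varphi(\zeta_+)\le-(a_+-1)\rho^2/4$. On the horizontal piece, $z=u+i\pi$ with $u\ge\pi/\sqrt3$. There the same difference equals $-a_+(e^u+1+u)+(\pi^2-u^2)/2\le-u$.

Thus $I_+$ has a uniform Laplace expansion at its endpoint, in powers of $\Lambda^{-1/2}$. The $j$-th coefficient is the integral along the ray of $e^{\psi_+''(0)z^2/2}$ times a real polynomial with the parity of $j$. Rotating the ray to the imaginary axis shows that it is real for odd $j$ and imaginary for even $j$. Therefore
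\[
\IM I_+=\frac12e^{\varphi(\zeta_+)/\beta}\sqrt{\frac{2\pi\beta}{a_+-1}}\Bigl(1-\frac5{3\Lambda}+O\Bigl(\frac1{\Lambda^2}+\frac x\Lambda\Bigr)\Bigr),\qquad |I_+|\le Ce^{-c\Lambda}I_-.
\]

It remains to identify the branch of the argument. Let $k_1=\lfloor\beta^{-2/3}\rfloor$. By Lemma~\ref{l:smallk}, $V(s)\le k_1w_{k_1}e^{-k_1s}\le Ce^{-c\Lambda^{2/3}}$, which is less than $1/2$ if $\Lambda_0$ is large. So $\pi V(s)$ is the principal argument of $I_-+I_+$, namely $(1+O(e^{-c\Lambda}))\IM I_+/I_-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:conn}]
By \eqref{stir} and $1/k=x^2/K_k$, the claim is equivalent to
\begin{equation}\label{wsharp}
w_k=\frac{1-a_-(x)}{\sqrt{2\pi k}}\,e^{f(x)/\beta}\Bigl(1-\frac4{K_k}+O\Bigl(\frac1{K_k^2}+\frac x{K_k}\Bigr)\Bigr).
\end{equation}
By Lemma~\ref{l:smallk} we may assume that $K_k$ is large. The main term is then at least $c\beta^{2/3}e^{cK_k}$.

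Put $s_0=f'((\Lambda_0\beta)^{1/3})$ and $s_1=2A+1$. Since $V\ge0$, the range $s\le s_0$ contributes to the integral in Lemma~\ref{l:rep} at most $e^{ks_0}w_{k_1}\le C\beta^{2/3}\exp(CK_k^{1/3})$. The range $s\ge s_1$ contributes at most $e^{-ks_1}w_{2k}\le e^{-k}/\beta$. Here we used $w_{2k}\le e^{2\beta k^2}/\beta$, which is the union bound over spanning trees. Both contributions are negligible.

In the remaining range substitute $s=f'(xu)$ and apply Lemma~\ref{l:V}. The exponent becomes $K_k\psi(u)$ with
\[
\psi(u)=x^{-3}\bigl[f(xu)+x(1-u)f'(xu)\bigr],\qquad \psi(1)-\psi(u)\gtrsim(u-1)^2,\qquad \psi''(1)=-f''(x)/x.
\]
Laplace's method at $u=1$ and \eqref{elem} give the main term of \eqref{wsharp}. At $x=0$ we have $\psi(u)=u^2/8-u^3/12$, and the amplitude is proportional to $u$. So the first Laplace correction is $(-\frac23+O(x))/K_k$. Adding $-10/(3K_k)$ from Lemma~\ref{l:V} proves \eqref{wsharp}.
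\end{proof}

Together with Lemma~\ref{l:smallk}, this shows that for all $k\le A/\beta$,
\begin{equation}\label{wrough}
w_k\asymp\frac{1+K_k}{\beta k^{5/2}}\,e^{kh(\beta k)},\qquad \frac{t_k}\beta\le w_k\le\frac{t_k}\beta\bigl(1+C\sqrt{K_k}\bigr)^2e^{kh(\beta k)}.
\end{equation}

\section{Many droplets}\label{s:many}

This section proves Theorem~\ref{t:small} in regimes (a) and (b). Let $\nu_k=w_ke^{\mu k}$, and let $S$ be the compound Poisson variable with jump intensities $\nu_1,\dots,\nu_r$. It has mean $N$ and variance $W''=W''(\mu)$. By \eqref{exp},
\[
Z_r(N)=e^{W(\mu)-\mu N}P(S=N).
\]
Given $S=N$, the jumps have the law of the component sizes given $B_r$. Since $\nu_1\le N$ and $N\asymp1/\beta$, the bounds \eqref{wrough} show that $\mu$ is bounded.

Put $\tau=r(\mu+h(y))$, $\tau_+=\max(\tau,0)$ and $R=1+\tau_++K$. Let $b=r/R$, so that $b\gtrsim1$. We use $L$ as in Definition~\ref{def}(b) in both regimes.

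\begin{lemma}\label{l:nu}
We have
\begin{gather}
\nu_k\le\beta^{-1}t_k\,e^{(\tau+C)k/r-cky^2}\qquad(k\le r/2),\label{bulk}\\
\vartheta\le\tfrac12+L+CK^{-1/2}e^{\tau_+/2},\qquad L\lesssim K^{-1/2}e^{\tau_+}.\label{mass}
\end{gather}
If $\tau\ge0$, then $ce^{-Cd/b}\le\nu_{r-d}/\nu_r\le Ce^{-cd/b}$ for $0\le d<r/2$, and
\begin{equation}\label{Lsize}
L\asymp K^{-1/2}(1+K)e^\tau/R.
\end{equation}
\end{lemma}

\begin{proof}
Write $\mu k+kh(\beta k)=\tau k/r-k[h(y)-h(\beta k)]$, and note that $k[h(y)-h(\beta k)]\asymp ky^2(1-k/r)$. The claims for $\tau\ge0$ now follow from \eqref{wrough}. So does \eqref{bulk}, because $\sqrt{K_k}=(k/r)\sqrt{ky^2}\le\eta ky^2+k/(\eta r)$ for any $\eta>0$.

Since $\sum kt_k=1$ and $\sum_{k\le r}k^2t_k\lesssim\sqrt r$, the bound \eqref{bulk} gives $\sum_{k\le r/2}k\nu_k\le1/\beta+CrK^{-1/2}e^{\tau_+/2}$. Together with $1/\beta-M_-\le r/2$, this is the first part of \eqref{mass}. The second follows from \eqref{Lsize} and monotonicity in $\mu$.
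\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:small} in regimes (a) and (b)]
Let $\phi$ be the characteristic function of $S-N$. Passing to a subsequence, we may assume that $\tau$ is bounded above or tends to infinity.

\emph{Case 1: $\tau\le C$.} By \eqref{mass} we are in regime (a). Let $\ell=\min(r,\lceil1/|\mu|\rceil)$. Then $\nu_k\asymp\beta^{-1}k^{-5/2}$ for $k\le\ell$, and $\nu_k\lesssim\beta^{-1}k^{-5/2}e^{-k/\ell}$ for all $k\le r$. Hence
\[
W''\asymp\sqrt\ell/\beta,\qquad \sum k^3\nu_k\lesssim\ell W'',\qquad \ell^2/W''\lesssim\sqrt K\to0 .
\]
So $\phi(\theta)\to e^{-u^2/2}$ for $\theta=u/\sqrt{W''}$ and fixed $u$. For $|\theta|\le\pi$, the jumps $k\le\min(\ell,\pi/|\theta|)$ give
\[
-\log|\phi(\theta)|\gtrsim\beta^{-1}\theta^2\min(\ell,1/|\theta|)^{1/2}\gtrsim\min(u^2,|u|^{3/2}).
\]
Fourier inversion and dominated convergence yield $P(S=N)\sim(2\pi W'')^{-1/2}$.

\emph{Case 2: $\tau\to\infty$.} By \eqref{Lsize}, $K^{-1/2}e^{\tau/2}=o(L)$. If $K\le\tau$, then $L/R^2\to\infty$. If $K>\tau$, we are in regime (b), and \eqref{mass} gives $L\gtrsim\vartheta\gtrsim K^2\asymp R^2$. Thus $L\gtrsim R^2\to\infty$ in either case.

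Let the random variable $d$ have law $P(d=i)=\nu_{r-i}/L$ for $0\le i<r/2$. Put $\bar k=r-\E d\sim r$ and $\chi(\theta)=\E e^{i\theta(r-d)}$. By \eqref{bulk}, $\sum_{k\le r/2}k^2\nu_k\lesssim r^2K^{-1/2}e^{\tau/2}$, and so $W''\sim L\bar k^2$. Let $\mathcal N$ be the number of jumps larger than $r/2$. For fixed $|\omega|\le\pi$ we have $\E[e^{i\omega\mathcal N};S=N]=\frac1{2\pi}\int_{-\pi}^\pi\phi_\omega(\theta)\,d\theta$, where
\[
\log\phi_\omega(\theta)=L\bigl(e^{i\omega}\chi(\theta)-1-i\theta\bar k\bigr)+\sum_{k\le r/2}\nu_k(e^{ik\theta}-1-ik\theta).
\]

Since $P(d=i)\gtrsim1/b$ for $0\le i\le\lceil b\rceil$, we have $1-|\chi(\theta)|\gtrsim\min(1,b^2\theta^2)$. Since $\Var d\lesssim b^2$, we also have
\[
2\bigl(1-\RE e^{i\omega}\chi(\theta)\bigr)=\E\bigl|e^{i(\theta\bar k+\omega)}-e^{i\theta(d-\E d)}\bigr|^2\ge\tfrac12\bigl|e^{i(\theta\bar k+\omega)}-1\bigr|^2-C\min(1,b^2\theta^2).
\]
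A convex combination of the two bounds gives
\begin{equation}\label{chi}
1-\RE e^{i\omega}\chi(\theta)\gtrsim\min(1,b^2\theta^2)+\|(\theta\bar k+\omega)/2\pi\|^2.
\end{equation}

Consider first $|\theta|>1/b$. As $\mu\ge-h(y)\ge-C/b$, we have $\nu_k\gtrsim\beta^{-1}k^{-5/2}$ for $k\le\pi/|\theta|$. Hence $|\phi_\omega(\theta)|\le\exp(-cL-c|\theta|^{3/2}/\beta)$. This range contributes $O(e^{-cL}K^{1/3}/r)=o(1/\sqrt{W''})$.

For $|\theta|\le1/b$ write $\theta\bar k+\omega=2\pi j+u/\sqrt L$ with $j\in\Z$ and $|u|\le\pi\sqrt L$. Then $d\theta\sim du/\sqrt{W''}$, and \eqref{chi} yields
\begin{equation}\label{dom}
|\phi_\omega(\theta)|\le\exp\bigl\{-cu^2-c(2\pi j-\omega)^2L/R^2\bigr\}.
\end{equation}

Suppose that $L/R^2\to\infty$ and take $\omega=0$. Only $j=0$ contributes. There $\phi_0\to e^{-u^2/2}$, because the jumps are at most $r=o(\sqrt{W''})$. So $P(S=N)\sim(2\pi W'')^{-1/2}$. Also $v\to\infty$, so that $\Theta\to1$.

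Suppose instead that $L/R^2$ is bounded. Then $K\to\infty$, $L\asymp K^2$ and $\tau=O(\log K)$. Also $y\le A/\vartheta\to0$. By \eqref{bulk}, $\sum_{k\le r/2}k^2\nu_k\lesssim1/(\beta y)=r^2/K$, so the small jumps do not contribute for fixed $j$ and $u$. By \eqref{wsharp}, $\nu_{r-i}/\nu_r\sim e^{-i(\mu+f'(y))}$ for $i=O(b)$, and
\[
\mu+f'(y)=\tau/r+yh'(y)\sim K/(12r).
\]
Thus $Kd/(12r)$ converges to a standard exponential variable, with all its moments. In particular $L\Var d/\bar k^2=v+o(1)$. Expanding $e^{i\omega}\chi(\theta)=e^{iu/\sqrt L}\,\E e^{-i\theta(d-\E d)}$, we get
\[
\log\phi_\omega(\theta)=-\tfrac12u^2-\tfrac12v(2\pi j-\omega)^2-i(2\pi j-\omega)L+o(1).
\]
By \eqref{dom} we may integrate over $u$ and sum over $j$. Poisson summation then gives
\[
\sqrt{2\pi W''}\;\E[e^{i\omega\mathcal N};S=N]=\sum_{J\in\Z}e^{i\omega J}\,\frac{e^{-(J-L)^2/2v}}{\sqrt{2\pi v}}+o(1).
\]
Since $v\asymp1$, we have $\Theta\asymp1$, and $\omega=0$ gives the asymptotic formula. General $\omega$ gives the conditional law of $\mathcal N$, by passing to subsequences along which $v$ and $L-\lfloor L\rfloor$ converge.
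\end{proof}

\section{Droplets fill up}

In this section $K\to\infty$. We show that, given $B_r$, at most $M_+$ vertices lie outside components of size nearly $r$. We use freely that $\sigma^{-2}=\beta y\asymp\gamma$ and $y^2\sigma=\sqrt K$. By \eqref{wrough}, $w_k\asymp\sigma^{-1}e^{f(\beta k)/\beta}$ for $k\asymp r$.

We need two known facts about the sizes $L_1\ge L_2$ of the two largest components. Let $a=Mp$ be bounded with $(a-1)^3M\to\infty$, and write $a=a_+(x)$ and $\rho=x/a$. Then $L_1$ is asymptotically normal with mean $\rho M$ and variance $\rho(1-\rho)M/(1-a_-(x))^2$ \cite{PW,BR}, and $L_2/L_1\to0$ in probability \cite{Lu,Bo}.

For $M=M_++O(\sigma)$ this mean is $r+(M-M_+)/a_+'(y)+o(\sigma)$ and the variance is of order $\sigma^2$. Both $L_1$ and $L_1+L_2$ can only grow when a vertex is added. Hence
\begin{equation}\label{clt}
\begin{gathered}
P_M(B_r)\to1\ \text{ if }\ \frac{M-M_+}\sigma\to-\infty,\qquad P_M(B_r)\to0\ \text{ if }\ \frac{M-M_+}\sigma\to\infty,\\
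P_M\bigl(L_1\le r,\ L_1+L_2\le\tfrac32r\bigr)\ge c\ \text{ if }\ M\le M_++\sigma.
\end{gathered}
\end{equation}

Define $G_y$ on $\R$ by
\[
G_y=g\ \text{ on }[a_-(y),a_+(y)],\qquad G_y(a+y)=G_y(a)+f(y).
\]
This function encodes O'Connell's rate function \cite{OC}. By \eqref{elem}, $G_y'$ is continuous and $y$-periodic. Since $g'''\asymp1$ on $[a_-(y),a_+(y)]$,
\begin{equation}\label{slope}
f'(y)-G_y'(\beta M)\asymp y^2\|\vartheta_M\|,\qquad\text{where }\vartheta_M=(M-M_-)/r.
\end{equation}
Put $\hZ(M)=\sqrt\beta\,e^{G_y(\beta M)/\beta}$. Then $\hZ\asymp Z$ on $[M_-,M_+]$. We will also use the elementary estimate
\begin{equation}\label{avg}
\frac1l\int_u^{u+l}\|z\|\,dz\asymp\|u\|+\min(l,1),\qquad u\in\R,\ l>0.
\end{equation}

The following upper bound loses only a constant per droplet.

\begin{lemma}\label{l:upper}
For $M_-\le M\le A/\beta$ we have $Z_r(M)\le C^{1+\vartheta_M}\hZ(M)$.
\end{lemma}

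\begin{proof}
For $M\le M_+$ use $Z_r\le Z$. Let $M>M_+$, fix a small $\eta>0$ and put $r_0=\lfloor\eta r\rfloor$. Then
\[
Z_r(M)\le Z_{r_0}(M)+\sum_{r_0<k\le r}w_kZ_r(M-k).
\]
In the sum, $0<\vartheta_{M-k}\le\vartheta_M-\eta$. So the lemma follows by induction on $M$ from the two bounds
\begin{equation}\label{two}
Z_{r_0}(M)\lesssim\hZ(M),\qquad \sum_{r_0<k\le r}w_k\hZ(M-k)\lesssim\hZ(M).
\end{equation}

For the first, let $M_0=\lfloor1/\beta\rfloor$ and $s=\eta^2y^2$. By \eqref{stir}, $Z(M_0-k)\ge e^{-sk}Z(M_0)$ for $k\le r_0$. So \eqref{rec} for $Z$ gives $\sum_{k\le r_0}kw_ke^{-sk}\le M_0$. Now \eqref{rec} for $Z_{r_0}$ shows that, beyond $M_0$, the sequence $e^{-sM}Z_{r_0}(M)$ never exceeds the maximum of its $r_0$ preceding values. Therefore
\[
Z_{r_0}(M)\lesssim\sqrt\beta\,\exp\{g(1)/\beta+2\eta^2K\vartheta_M\}.
\]
On the other hand $G_y(\beta M)-g(1)\gtrsim y^3\vartheta_M$, because $G_y$ is increasing and $g(a_+(y))-g(1)\asymp f(y)\asymp y^3$. This proves the first bound when $\eta$ is small.

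For the second, let $a=\beta M$ and $\eta y<x\le y$. On the circle $\R/y\Z$ consider the arcs $E=[a-x,a]$ and $E_x=[a_-(x),a_+(x)]$. They have the same length, and $E_x=\{G_y'\le f'(x)\}$. Outside $E_x$, the difference $G_y'-f'(x)$ is at least $cx$ times the distance to $E_x$. Thus
\[
G_y(a)-G_y(a-x)-f(x)=\int_EG_y'-\int_{E_x}G_y'\ge\int_{E\setminus E_x}\bigl(G_y'-f'(x)\bigr)\gtrsim y\,|E\setminus E_x|^2.
\]
Here $|E\setminus E_x|=\min\{x,\,y-x,\,\dist(a-a_+(x),y\Z)\}$. Since $\frac12\le a_+'\le1$, there are $O(1+z)$ integers $k\in(r_0,r]$ for which this length, at $x=\beta k$, is at most $\beta z$. So the sum in \eqref{two} is at most $C\hZ(M)\sigma^{-1}\sum_{i\ge0}e^{-ci^2/\sigma^2}\lesssim\hZ(M)$.
\end{proof}

\begin{proposition}\label{p:full}
Let $\vartheta\ge1/2$, and let $H$ satisfy $H/\log(2+\vartheta)\to\infty$ and $H=o(\sqrt K)$. Put $d_*=\lceil H\sigma\rceil$ and $r'=r-d_*$. Call a component \emph{full} if its size is in $(r',r]$. Given $B_r$, with probability tending to one, at most $M_+$ vertices lie outside the full components.
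\end{proposition}

\begin{proof}
Fix $M\in(M_+,N]$. Put $j=\lceil\vartheta_M\rceil-1\ge1$ and $\Pi=1+\sqrt K\|\vartheta_M\|$. Let $Z^*(M)$ be the weight of the graphs in $B_r$ on $M$ vertices with at most $j+1$ full components. We claim that
\begin{equation}\label{swap}
Z_{r'}(M)\le e^{-cjH}Z^*(M).
\end{equation}

To bound the left side, let $y'=\beta r'$, $a=\beta M$ and $u(x)=(a-a_-(x))/x$. For $y'\le x\le y$ we have $\lfloor u(x)\rfloor\asymp j$ and $-u'(x)\asymp j/y$. The function $x\mapsto G_x(a)$ is continuous and piecewise smooth. By \eqref{slope} its derivative is
\[
\lfloor u(x)\rfloor\bigl(f'(x)-G_x'(a)\bigr)\asymp jy^2\|u(x)\|.
\]
Integrating and using \eqref{avg}, we get $G_y(a)-G_{y'}(a)\gtrsim\beta jH\Pi$. Lemma~\ref{l:upper} with cutoff $r'$ now gives $Z_{r'}(M)\le C^je^{-cjH\Pi}\hZ(M)$.

To bound the right side, choose $j$ components of sizes $r-d_i$ with $0\le d_i\le\sigma/(j\Pi)$, and let $D=\sum d_i$. On the remaining $M-jr+D\le M_++\sigma$ vertices impose the last event in \eqref{clt}, which allows at most one more full component. Each graph arises at most $(j+1)!$ times. By convexity of $f$, and by \eqref{slope} with $D\le\sigma/\Pi$,
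\[
w_{r-d}\gtrsim\sigma^{-1}e^{f(y)/\beta-f'(y)d},\qquad Z(M-jr+D)\gtrsim\hZ(M-jr)e^{f'(y)D}.
\]
Hence $Z^*(M)\ge(c/j^2\Pi)^j\hZ(M)$. Since $j\le\vartheta$ and $H\gg\log(2+\vartheta)$, this proves \eqref{swap}.

Let $E_i(l)$ be the weight of the graphs on $l$ vertices that consist of exactly $i$ full components. The event to be excluded has weight $\sum_{M>M_+}\sum_iE_i(N-M)Z_{r'}(M)$, and only $i\le2\vartheta$ occur. Apply \eqref{swap} and group the terms according to $j$. For given $j$, the sum of $E_i(N-M)Z^*(M)$ counts graphs in $B_r$ with at most $3\vartheta+1$ full components, at most $j+1$ of which are marked. So the total weight is at most
\[
Z_r(N)\sum_{j\ge1}e^{-cjH}(3\vartheta+2)^{j+1}=o(Z_r(N)).\qedhere
\]
\end{proof}

\section{Fewer droplets}

Here we finish the proof of Theorem~\ref{t:small}. For integers $J,D\ge0$ write $M=N+D-Jr$, and call $(J,D)$ \emph{admissible} if $0\le M\le M_+$. Put
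\[
F^\circ(J,D)=\frac{Z(M)}{J!}\sum_{\substack{0\le d_1,\dots,d_J<d_*\\ d_1+\dots+d_J=D}}\ \prod_{i=1}^Jw_{r-d_i}.
\]
Proposition~\ref{p:full} says that
\begin{equation}\label{dec}
Z_r(N)\sim\sum_{(J,D)\text{ admissible}}F^\circ(J,D)\,P_M(B_{r'}).
\end{equation}
Taylor expansion of \eqref{wsharp} gives, for $0\le d<d_*$,
\begin{equation}\label{taylor}
\log\frac{w_{r-d}}{\bar w}=-\lambda d+\frac\gamma2d^2+O(\delta(d)),\qquad \delta(d)=K\frac{d^3}{r^3}+\beta d+\frac1{K^2}+\frac yK.
\end{equation}
The errors $(d/r)^2$ and $d/(rK)$ are absorbed by the first and third terms of $\delta$.

Next, $g'(a)-G_y'(a)\gtrsim y(a_-(y)-a)$ for $a\le a_-(y)$. Hence
\begin{equation}\label{below}
Z(M)\lesssim\hZ(M)\,e^{-c(M_--M)_+^2/\sigma^2},\qquad 0\le M\le M_+.
\end{equation}
For $M\le M_-/2$ the Stirling prefactor is absorbed in the exponential, since $(M_-/\sigma)^2\asymp r\ge\beta^{-2/3}$.

In the next three lemmas we are in regime (c), and we write $\cS=\cS_r(N)$. Admissible pairs have $J\ge J_D\ge J_0\ge1$, and $J=J_D$ exactly when $M>M_-$. The terms $F(J,D)$ are considered only for $D\le J_0\sigma$. Define
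\[
Q=\sqrt{\min(J_0,K)}+\sqrt K\,\|\vartheta\|,\qquad H=\sqrt Q,\qquad b=\lceil\sigma/Q\rceil,\qquad \Omega=\frac{\hZ(N)}{Q^{J_0}J_0!}.
\]
The assumptions give $Q\to\infty$, $Q\le2\sqrt K$ and $J_0=o(Q^4)$. So $H$ is allowed in Proposition~\ref{p:full}. Also $\sigma/Q\ge1/(2y^2)$, so $b\asymp\sigma/Q$ and $b/r\lesssim Q^{-2}$. Fix a large constant $B$, and let $\cR$ be the set of admissible pairs with $J\le2J_0$ and $D\le BJ_0b$.

\begin{lemma}\label{l:loc}
We have $\log\cS=\log\Omega+O(J_0)$. The sums of $F^\circ$ and of $F$ over the admissible pairs outside $\cR$ are at most $(Ce^{-cB}+o(1))\cS$.
\end{lemma}

\begin{proof}
Note that $e^{Jf(y)/\beta}\hZ(M)=\hZ(N+D)$. By \eqref{slope} and \eqref{avg},
\begin{equation}\label{loss}
\log\frac{\hZ(N)e^{f'(y)D}}{\hZ(N+D)}\asymp\frac D\sigma\Bigl(\sqrt K\|\vartheta\|+\min\Bigl\{\frac D\sigma,\sqrt K\Bigr\}\Bigr).
\end{equation}
For $D\ge J_0b$ the bracket is at least $Q/4$. Indeed, either $\sqrt K\|\vartheta\|\ge Q/2$ or $Q^2\le4\min(J_0,K)$. For $D\le2J_0b$ the bracket is $O(Q)$.

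Both $\gamma\sum d_i^2$ and $\gamma D^2/J$ are $O(HD/\sigma)=o(D/b)$. Combining this with \eqref{taylor}--\eqref{loss}, we obtain
\begin{equation}\label{crude}
F^\circ(J,D),\ F(J,D)\le C^{J_0}\hZ(N)\frac{(C/\sigma)^J}{J!}\binom{D+J-1}De^{-cD/b-c(M_--M)_+^2/\sigma^2}.
\end{equation}
We have $\sum_D\binom{D+J-1}De^{-cD/2b}\le(Cb)^J$. So the sum of \eqref{crude} over all admissible pairs is at most $C^{J_0}\Omega$. The part with $D>BJ_0b$ is at most $(Ce^{-cB})^{J_0}\Omega$, and the part with $J>2J_0$ is at most $(C/Q)^{J_0}\Omega$.

It remains to show that $\cS\ge c^{J_0}\Omega$. Take $J_0b\le D\le2J_0b$ and $J=J_D\le2J_0$. By \eqref{loss},
\[
F(J,D)\ge c^{J_0}\hZ(N)\,\frac{\sigma^{-J}}{J!}\binom{D+J-1}D.
\]
Raising $J$ by one multiplies the right side by at least $c/(QJ_0)$, and $J_D-J_0\le1+CJ_0/Q^2$. If $J_D>J_0$, then $\|\vartheta\|\le D/r$, which forces $Q^2\lesssim J_0$. Since also $J_0\le Q^4$, replacing $J$ by $J_0$ costs at most a factor $C^{J_0}$. Finally, the binomial coefficients with $J=J_0$ sum to at least $b^{J_0}$ over our range of $D$, because they count all integer vectors in $[b,2b)^{J_0}$.
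\end{proof}

\begin{lemma}\label{l:comp}
Uniformly on $\cR$ we have $F^\circ(J,D)\sim F(J,D)$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $B$. Let $(d_1,\dots,d_J)$ be uniform among the vectors of non-negative integers with sum $D$. By \eqref{taylor} we must show that
\begin{equation}\label{goal}
\E\Bigl[\exp\sum_i\Bigl(\frac\gamma2d_i^2+O(\delta(d_i))\Bigr);\ \max_id_i<d_*\Bigr]\sim e^{\gamma D^2/J}.
\end{equation}
The $d_i$ are independent geometric variables conditioned on their sum, so they are negatively associated \cite{JP}. In particular $\E\prod_i q_i(d_i)\le\prod_i\E q_i(d_i)$ for non-negative increasing functions $q_i$. Moreover
\[
\E\binom{d_1}l=\frac{D(D-1)\cdots(D-l+1)}{J(J+1)\cdots(J+l-1)}\le(Bb)^l,
\]
so $d_1/b$ has a uniformly exponential tail.

Recall that $\gamma b^2\asymp Q^{-2}$, $d_*/b\asymp HQ$, $J=o(Q^4)$ and $Jy\le2A$. It follows that $P(\max d_i\ge d_*)\to0$ and that
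\begin{gather*}
J\,\E\delta(d_1)\lesssim JQ^{-4}+JyQ^{-2}\to0,\qquad \Var\sum_i\frac\gamma2d_i^2\lesssim JQ^{-4}\to0,\\
\E\sum_i\frac\gamma2d_i^2=\frac{\gamma D(D-1)}{J+1}+\frac{\gamma D}2=\frac{\gamma D^2}J+o(1).
\end{gather*}
So the exponent in \eqref{goal} is $\gamma D^2/J+o(1)$ in probability. This gives the lower bound.

For the upper bound, let $q(d)$ be the value of $\frac\gamma2d^2+C\delta(d)$ at $\min(d,d_*)$. This function is increasing. It is both $O(Q^{-2}(1+d/b)^2)$ and $o(1+d/b)$, uniformly in $d$. Hence $\E e^{q(d_1)}\le1+\E q(d_1)+O(Q^{-4})$. By negative association, the left side of \eqref{goal} is at most $\exp\{J\,\E q(d_1)+o(1)\}\le e^{\gamma D^2/J+o(1)}$.
\end{proof}

Call a pair in $\cR$ \emph{bad} if $M\le M_-$ or $M>M_+-2d_*$.

\begin{lemma}\label{l:bad}
The sum $\Sigma$ of $F$ over the bad pairs is $o(\cS)$.
\end{lemma}

\begin{proof}
Again constants may depend on $B$. Passing to a subsequence, we distinguish two cases.

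Suppose that $Q^2/J_0\to\infty$. Then $r\|\vartheta\|\sim Q\sigma$, while $D+2d_*=o(Q\sigma)$ on $\cR$. The point $N-J_0r$ lies in $(M_-,M_+]$ at distance $r\|\vartheta\|$ from the nearer endpoint. So no pair with $J=J_0$ is bad, and every pair in $\cR$ with $J>J_0$ has $M_--M\ge Q\sigma/2$. By \eqref{crude}, $\Sigma\le C^{J_0}e^{-cQ^2}\Omega=o(\cS)$.

Suppose that $Q^2=O(J_0)$. Then $J_0\to\infty$, and $l=2d_*$ satisfies $l\le J_0b$. Map a bad pair to $(J,D+l)$ if $M\le M_-$, and to $(J+1,D+l)$ otherwise. The image is admissible and has $D+l\le J_0\sigma$. Replacing $D$ by $D+l$ multiplies the binomial coefficient in $F$ by at least
\[
\Bigl(1+\frac l{D+J}\Bigr)^{J-1}\ge e^{cl/b}\ge e^{cHQ}.
\]
If $M\le M_-$, then \eqref{stir} gives $e^{-\lambda l}Z(M+l)/Z(M)\ge e^{-CH^2}$. If $M>M_+-l$, then \eqref{slope} gives $\bar we^{-\lambda l}Z(M+l-r)/Z(M)\ge\sigma^{-1}e^{-CH^2}$. In this second case the increase of $J$ brings a further factor of at least $l/(2J^2)\ge\sigma Q^{-8}$. In both cases the exponent $\gamma D^2/J$ decreases by at most $o(1)$.

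So the map multiplies $F$ by a factor that tends to infinity uniformly, and it is at most two-to-one. By Lemma~\ref{l:loc}, the sum of $F$ over all admissible pairs is at most $\Sigma+O(\cS)$. Hence $\Sigma=o(\Sigma+\cS)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:small} in regimes (c)--(f)]
By \eqref{elem}, changing the cutoff from $r$ to $r'$ lowers $M_+$ by an amount between $d_*/2$ and $d_*$.

(c) A pair in $\cR$ that is not bad has $J=J_D$, and $P_M(B_{r'})\to1$ uniformly by \eqref{clt}. So \eqref{dec} and the last three lemmas give $|Z_r(N)/\cS-1|\le Ce^{-cB}+o(1)$. Now let $B\to\infty$.

(d) Take $H=\log K$. Since $2\le\kappa\le C$ and $\xi$ is bounded, $\cS_r(N)\asymp\hZ(N)$. Admissible pairs have $J\ge j-1$. We use that $\hZ(N+D)\le\hZ(N)e^{f'(y)D}$.

If $J=j-1$, then $D=O(\sigma)$ and $M=M_++O(\sigma)$. The terms $F^\circ$ then sum to $O(\hZ(N))$, while $P_M(B_{r'})\to0$ by \eqref{clt}. If $J>j$ and $F^\circ\ne0$, then $M_--M\ge(J-j)r/2$. By \eqref{taylor} and \eqref{below}, these pairs contribute at most
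\[
\hZ(N)\sum_{J>j}e^{CH^2J-cK(J-j)^2}=o(\hZ(N)).
\]
If $J=j$, then $M=M_-+O(H\sigma)$ and $P_M(B_{r'})\to1$. Differentiating $g'(a_-(y))=f'(y)$ gives $\beta g''(a_-(y))=-\kappa\gamma$. So, uniformly in $d_i<d_*$,
\[
Z(M)\prod_iw_{r-d_i}\sim\bar w^jZ(N-jr)\exp\Bigl\{\frac\gamma2\sum d_i^2-\kappa\xi\sqrt\gamma D-\frac\kappa2\gamma D^2\Bigr\}.
\]
The sum over the $d_i$ is a Riemann sum of mesh $\sqrt\gamma\to0$ for the integral in (d). The integrand has Gaussian decay, so the claim follows.

(e) Here $N^{1/3}(Np-1)=K^{1/3}(\vartheta-\frac12)+o(1)$ and $r/N^{2/3}=K^{1/3}+o(1)$. Aldous \cite{Al} proved that, for $Np=1+tN^{-1/3}$, the variable $N^{-2/3}L_1$ converges in law to the longest excursion length for the drift $t-u$. The limiting distribution function is positive on $(0,\infty)$ and continuous jointly in its argument and $t$; see \cite{Pi}. With monotonicity in $p$ and $r$, this gives the claim.

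(f) If $K\to\infty$, use \eqref{clt}. If $K$ is bounded, then $\vartheta\to-\infty$ and $1-Np\ge|\vartheta|y$. The component of a given vertex has mean size at most $1/(1-Np)$. Hence $P_N(L_1>r)\le N/(|\vartheta|yr^2)\lesssim1/(K|\vartheta|)\to0$.
\end{proof}

\section{Nobody small}\label{s:large}

This section proves Theorem~\ref{t:large}. The function $a\mapsto a+T_r'(g'(a))$ runs from $0$ to $\infty$ and has derivative $1+g''(a)T_r''(g'(a))$. This is clearly positive for $a\ge1$. For $a<1$ it is positive because $T_r''<T_\infty''=1/|g''(a)|$. So the numbers $a$ and $s$ in \eqref{L} are well defined.

Passing to a subsequence, we may assume that $x=\beta m$ converges and that $r$ is either constant or tends to infinity.

\begin{proof}[Proof for $r\to\infty$]
Put $\widetilde T=T_\infty-T_r$. We have $|\widetilde T'|\lesssim r^{-1/2}$ on $[0,\infty)$. So \eqref{tree} shows that $a=a_+(x_r)$ and $s=f'(x_r)$, where $x-x_r=-\widetilde T'(s)=O(e^{-cr})$. By \eqref{elem} and \eqref{tree}, formula \eqref{L} becomes
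\begin{equation}\label{L2}
\cL_r(m)\sim\frac{1-a_-(x)}{\sqrt{2\pi m}}\exp\Bigl\{\frac{f(x_r)+s(x-x_r)+\widetilde T(s)}\beta\Bigr\}.
\end{equation}

Fix a small $\eta>0$, and let $s'$ be the average of $h((1-\eta)x)$ and $h(x)$. By \eqref{wrough}, the graphs with all component sizes in $(r,(1-\eta)m]$ have weight at most
\[
\exp\Bigl\{s'm+\sum_{r<k\le(1-\eta)m}w_ke^{-s'k}\Bigr\}=e^{s'm+o(m)}=o(w_m).
\]
Hence $Z_{>r}(m)\sim\sum_{l<\eta m}w_{m-l}Z_{>r}(l)$.

Let $S$ be compound Poisson with intensities $w_ke^{-sk}$ for $r<k\le m$. Since $s\ge h(x)+c$, the bounds \eqref{wrough} give $|w_k-t_k/\beta|e^{-sk}\le Ce^{-ck}$. So the total intensity is $\widetilde T(s)/\beta+o(1)$, and $\E S=(x-x_r)/\beta+o(1)$. By \eqref{exp}, \eqref{wsharp} and \eqref{L2},
\[
\frac{Z_{>r}(m)}{\cL_r(m)}\sim\E\Bigl[\frac{1-a_-(x-\beta S)}{1-a_-(x)}\sqrt{\frac m{m-S}}\;e^{\Delta};\ S<\eta m\Bigr],
\]
where $\beta\Delta=f(x-\beta S)-f(x_r)-s(x-\beta S-x_r)$. Thus $0\le\Delta\le C_1\beta(S-\E S)^2+o(1)$.

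For $|\theta|\le c$ we have $\log\E e^{\theta(S-\E S)}\le Ce^{-cr}\theta^2/\beta$. So $\sqrt\beta(S-\E S)\to0$, and the integrand tends to $1$ in probability. For $0\le z\le2\eta m$ we may take $\theta=\pm3C_1\beta z$ if $\eta$ is small. This gives $P(|S-\E S|\ge z)\le2e^{-2C_1\beta z^2}$. The integrand is therefore uniformly integrable, and the expectation tends to $1$.
\end{proof}

\begin{proof}[Proof for constant $r$]
We pass to a graph in which $|\scrV_r|=m$ is typical. Let $M=\lfloor a/\beta\rfloor$ and $l=M-m$. Let $Y'$ and $Y$ be the numbers of vertices in components of size at most $r$ and at most $r+2$, respectively. Then
\begin{equation}\label{volume}
Z_{>r}(m)=P_M(Y'=l)\,Z(M)/Z_r(l).
\end{equation}
Let $S'$ and $S''$ be independent compound Poisson variables with intensities $w_ke^{-sk}$ for $k\le r$ and for $k\in\{r+1,r+2\}$, respectively. Put $S=S'+S''$, $v'=T_r''(s)$, $v=T_{r+2}''(s)$ and $v''=v-v'$. All three variables have span one and satisfy the classical local limit theorem, with variances asymptotic to $v'/\beta$, $v''/\beta$ and $v/\beta$. Also $\E S'=l+O(1)$. By Lemma~\ref{l:smallk},
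\[
Z_r(l)\sim\sqrt{\beta/(2\pi v')}\,\exp\{T_r(s)/\beta+U_r(s)+sl\}.
\]
By \eqref{stir}, $Z(M)e^{-sM}\sim\sqrt{\beta/(2\pi a)}\,e^{(a-a^2/2)/\beta}$. In view of \eqref{volume}, it suffices to prove that
\begin{equation}\label{llt}
P_M(Y'=l)\sim\sqrt{\frac{\beta}{2\pi v'(1+g''(a)v')}}.
\end{equation}

We first find the limit law of $z=\sqrt\beta\,(Y-\E S)$. In $\scrG(M',p)$, the expected number of components of size $k$ is $w_kZ(M'-k)/Z(M')$. The expected number of ordered pairs of distinct components of sizes $k,k'$ is $w_kw_{k'}Z(M'-k-k')/Z(M')$. By \eqref{stir}, $z$ therefore has bounded mean and variance under $P_{M'}$ whenever $M'=M+O(\beta^{-1/2})$. For $i=\lfloor u/\sqrt\beta\rfloor$ and integers $q=\E S+z/\sqrt\beta$ we have, locally uniformly in $z$,
\[
\frac{P_{M+i}(Y=q+i)}{P_M(Y=q)}=\frac{Z_{r+2}(q+i)\,Z(M)}{Z_{r+2}(q)\,Z(M+i)}\sim\exp\Bigl\{-\frac{2uz+u^2}{2v}-\frac{g''(a)u^2}2\Bigr\}.
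\]
Both laws are tight. So under any subsequential limit law of $z$, the right side has mean one for every real $u$. Thus $z$ is asymptotically normal under $P_M$, with mean zero and variance $v+g''(a)v^2$.

Next, by \eqref{exp},
\[
P_M(Y'=l\mid Y=q)=\frac{P(S'=l)P(S''=q-l)}{P(S=q)}\sim\sqrt{\frac{\beta v}{2\pi v'v''}}\exp\Bigl\{-\frac{v'z^2}{2vv''}\Bigr\},
\]
again locally uniformly in $z$. The middle expression does not depend on the parameter $s$ in the intensities. Choosing that parameter so that $\E S=q$ shows that the expression is $O(\sqrt\beta)$ for $\beta q$ in any compact subset of $(0,\infty)$. By Chebyshev's inequality, $\beta Y$ leaves a suitable compact set with probability $O(\beta)$. So we may average over $z$, and the resulting Gaussian integral is \eqref{llt}.
\end{proof}

\section{Proof of main result}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Every graph splits in exactly one way into its components larger than $r$ and the rest. Hence
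\[
P_n(|\scrV_r|=m)=\frac{Z_{>r}(m)\,Z_r(n-m)}{Z(n)}.
\]
Each of $m$ and $n-m$ is either zero or of order $1/\beta$. We have $Z_{>r}(0)=1$, and $Z_r(N)=Z(N)$ for $N<r$. In all other cases Theorems~\ref{t:small} and~\ref{t:large} apply.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:second}]
Put $N=n-m$ and $\epsilon=y^2+(\log r)/r$. Then $\epsilon\to0$ and $\log n=o(\epsilon n)$. We have $1/\beta=n/\alpha+O(1)$. By \eqref{stir} and \eqref{L2},
\[
\log Z(n)=g(\alpha)/\beta+o(\epsilon n),\qquad \log\cL_r(m)=f(\alpha\varrho)/\beta+o(\epsilon n).
\]
In view of \eqref{Phi}, $g(1)=1/2$ and $h(y)\sim y^2/24$, it remains to show that
\begin{equation}\label{last}
\log\cS_r(N)=\frac1{2\beta}+\Bigl(N-\frac1\beta\Bigr)\Bigl(h(y)-\frac{\log r}{2r}\Bigr)+o(\epsilon n).
\end{equation}
Since $\vartheta\asymp n/r\to\infty$, only regimes (a)--(c) occur.

In regime (c) we have $r\gg n^{5/7}$, so $J_0\log n=o(y^2n)$. Lemma~\ref{l:loc} gives $\log\cS_r(N)=G_y(\beta N)/\beta+o(\epsilon n)$. Since $G_y(a)=g(1)+(a-1)h(y)+O(y^3)$, this is \eqref{last}.

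In regimes (a) and (b) we use the notation of Section~\ref{s:many}. Since $\vartheta\sqrt K\asymp\sqrt r$, Lemma~\ref{l:nu} shows that $\tau\to\infty$ and $L\gtrsim\vartheta$. Also $L\le2N/r$. So \eqref{Lsize} gives $e^\tau\asymp\sqrt r\,R/(1+K)$. As $1\le R/(1+K)\le1+\tau$, it follows that $\tau\sim\frac12\log r$. Hence
\[
\mu=\frac{\log r}{2r}-h(y)+o(\epsilon).
\]
Let $k_0=\lfloor1/\epsilon\rfloor$, so that $K_{k_0}\le1$. By Lemma~\ref{l:smallk} and \eqref{tree},
\[
\sum_{k\le k_0}\nu_k=\beta^{-1}\bigl(\tfrac12+\mu+O(\epsilon^{3/2})\bigr)+O(\log n).
\]
For $k_0<k\le r/2$ we have $e^{\tau k/r}\le r^{0.6k/r}\le(2k)^{0.3}$. By \eqref{bulk} these terms sum to $O(nk_0^{-1.2})=o(\epsilon n)$. The remaining terms sum to $L=o(\epsilon n)$. Thus $W(\mu)=(\frac12+\mu)/\beta+o(\epsilon n)$. Finally, $\log W''(\mu)=O(\log n)$, and $\Theta\asymp1$ in regime (b). This proves \eqref{last}.
\end{proof}

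\end{document}
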